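\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\ot}{\otimes}
\newcommand{\wg}{\wedge}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\Db}{\blacktriangledown}
\newcommand{\ps}[1]{_{(#1)}}
\newcommand{\ns}[1]{_{\langle #1\rangle}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\AYD}{AYD}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

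\title{\sc Cyclic cohomology of Lie bialgebras\\ and connected Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a Lie theoretic model for the Hopf cyclic cohomology of every connected Hopf algebra in characteristic zero, with coefficients in every stable anti-Yetter-Drinfeld module. For this purpose such modules are defined over Lie bialgebras. The category of these modules over a connected Hopf algebra is shown to be equivalent to the one over its Lie bialgebra. Under the equivalence, the Hopf cyclic mixed complex is quasi-isomorphic to a mixed complex made of two Chevalley-Eilenberg differentials. The same holds for all quantized enveloping algebras over the ring of formal power series. The theorem of Rangipour and S\"utl\"u on enveloping algebras is recovered at the level of mixed complexes, and in any dimension.
\end{abstract}

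\section{Introduction}

When a Lie bialgebra $\Fg$ acts and coacts on a vector space $W$, the space $\wg^\bullet\Fg\ot W$ carries two Chevalley-Eilenberg differentials. The coboundary $d$ uses the cobracket and the coaction, and the boundary $\p$ uses the bracket and the action.
\begin{equation}\label{intro}
C^\bullet(\Fg,W):\qquad W\ \overset{d}{\underset{\p}{\rightleftarrows}}\ \Fg\ot W\ \overset{d}{\underset{\p}{\rightleftarrows}}\ \wg^2\Fg\ot W\ \overset{d}{\underset{\p}{\rightleftarrows}}\ \cdots
\end{equation}
Complexes of Lie type are known to compute the Hopf cyclic cohomology of several families of Hopf algebras:
\begin{itemize}
\item Connes and Moscovici \cite{CM} treated enveloping algebras with coefficients in a character (see also Crainic \cite{Cr}), and their Hopf algebras $\mathcal H_n$.
\item Rangipour and S\"utl\"u \cite[Theorem 6.2]{RS} treated $U(\Fg)$, for a finite dimensional complex Lie algebra $\Fg$, with coefficients coming from a locally conilpotent stable anti-Yetter-Drinfeld (SAYD) module over $\Fg$. Their model is \eqref{intro} with zero cobracket, and their argument compares the first pages of two spectral sequences. Geometric counterparts are found in \cite{BG,BZN}.
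\item The same authors \cite{RS2} treated bicrossed products attached to matched pairs of Lie algebras, again with SAYD coefficients.
\end{itemize}

In this paper we prove that \eqref{intro} is a model for every connected Hopf algebra $H$, that is, every Hopf algebra whose coradical is the ground field. This class contains all enveloping algebras, the coordinate rings of unipotent groups, the algebras $\mathcal H_n$, and all connected graded Hopf algebras. We attach to $H$ a Lie bialgebra $\Fg$, and we construct an equivalence $F$ from the SAYD modules over $H$ to the SAYD modules over $\Fg$ which does not change the underlying vector spaces. The Hopf cyclic complex of $V$ is joined to $C^\bullet(\Fg,F(V))$ by two natural quasi-isomorphisms of mixed complexes. Thus
\[
HC^\bullet(H,V)\cong HC^\bullet(\Fg,F(V)),\qquad HP^\bullet(H,V)\cong HP^\bullet(\Fg,F(V))
\]
for every SAYD module $V$ (Theorem \ref{main}). There is no assumption of finiteness, commutativity or cocommutativity, and none on the square of the antipode. If $H$ has finite Gelfand-Kirillov dimension $n$, the model has dimension $2^n\dim V$.

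We then treat enveloping algebras directly, and show that there stability over the Hopf algebra is equivalent to stability over the Lie algebra (Theorem \ref{env}). Finally we extend the main result to formal deformations (Theorem \ref{que}). This covers the quantized enveloping algebras of all Lie bialgebras. For the algebras $U_q(\Fg)$, with coefficients in a modular pair in involution, see the computation of Kaygun and S\"utl\"u \cite{KS}.

The passage from $H$ to $\Fg$ is the dequantization of Etingof and Kazhdan \cite{EK2}, which we carry out in the form dual to \v Severa's construction \cite{Se}; see also \cite{PuS}. The correspondence between connected Hopf algebras and conilpotent Lie bialgebras is due to Etingof and Gelaki \cite{EG}, and the quantization of ordinary Yetter-Drinfeld modules is in \cite{EK6}. We also borrow the view of anti-Yetter-Drinfeld modules as one component of a braided crossed category \cite{PS}, and the view of stability as the trivialization of a central operator \cite{Sh}. What is added here is the dequantization of anti-Yetter-Drinfeld modules together with this operator, and the comparison of the cyclic complexes. The one deep result that we quote is Drinfeld's Theorem \ref{drinfeld}.

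The ground field $\Bbbk$ has characteristic zero, and vector spaces may have any dimension. Repeated indices are summed, and we use Sweedler's notation.

\tableofcontents

\section{The model complex for Lie bialgebras}

In this section we define SAYD modules over a Lie bialgebra and show that they turn \eqref{intro} into a mixed complex. We then recall an acyclicity property of commutative Hopf algebras.

\subsection{SAYD modules over Lie bialgebras}

Let $\Fg$ be a Lie bialgebra with cobracket $\delta$, so that $\delta[x,y]=[\delta x,y]+[x,\delta y]$. Fix a basis $\{x_i\}$ and write
\[
[x_i,x_j]=C^k_{ij}x_k,\qquad \delta x_k=f^{ij}_k\,x_i\ot x_j,\qquad Dx_k:=\tfrac12f^{ij}_k[x_i,x_j]=D^l_kx_l .
\]
A linear map $W\to\Fg\ot W$ is written $w\mapsto x_i\ot w\lhd\theta^i$. The operators $\theta^i$, and the elements of $\Fg$, act on the right, so their products are read from left to right. The map is a \emph{coaction} if $[\theta^i,\theta^j]=f^{ij}_k\theta^k$. It is \emph{locally conilpotent} if each vector is killed by one of its iterates. A vector killed by all $\theta^i$ is \emph{invariant}.

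\begin{definition}
An \emph{anti-Yetter-Drinfeld (AYD) module} over $\Fg$ is a right $\Fg$-module $W$ with a locally conilpotent coaction such that
\begin{equation}\label{lieayd}
x_j\theta^i-\theta^ix_j=C^i_{kj}\theta^k+f^{ik}_jx_k+D^i_j\qquad\text{on }W.
\end{equation}
It is \emph{stable} if the operator $\Omega:=\theta^ix_i$ vanishes. The abelian category of AYD modules is denoted by $\AYD(\Fg)$.
\end{definition}

The definition does not depend on the basis. For $\delta=0$ it gives the locally conilpotent modules of \cite{RS}. Without its last term, \eqref{lieayd} is the relation of the Drinfeld double.

\subsection{The model complex}

On $C^n(\Fg,W):=\wg^n\Fg\ot W$ we set
\begin{align*}
d(\alpha\ot w)&=d\alpha\ot w+x_i\wg\alpha\ot w\lhd\theta^i,\\
\p(y_1\wg\dots\wg y_n\ot w)&=\sum_j(-1)^{j-1}y_1\wg\cdots\widehat{y_j}\cdots\wg y_n\ot w\lhd y_j\\
&\quad+\sum_{j<k}(-1)^{j+k}[y_j,y_k]\wg y_1\wg\cdots\widehat{y_j}\cdots\widehat{y_k}\cdots\wg y_n\ot w,
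\end{align*}
where $d$ is the odd derivation of $\wg\Fg$ with $dx_k=\frac12f^{ij}_kx_i\wg x_j$. As usual $d^2=\p^2=0$. The next identity is a variant of Kostant's formula for the square of the cubic Dirac operator \cite{Ko}.

\begin{proposition}\label{curv}
For every AYD module $W$ over $\Fg$ we have $d\p+\p d=1\ot\Omega$. In particular $\Omega$ commutes with the action and the coaction.
\end{proposition}

\begin{proof}
Put $Q=d\p+\p d$. Clearly $Q=\Omega$ in degree $0$. In degree $1$,
\[
Q(x_j\ot w)=x_j\ot w\lhd\Omega+x_i\ot w\lhd\big(x_j\theta^i-\theta^ix_j-C^i_{kj}\theta^k-f^{ik}_jx_k-D^i_j\big),
\]
and the second term vanishes by \eqref{lieayd}.

Let $\ell_\alpha$ be left multiplication by $\alpha\in\wg\Fg$, and let $\Lc_y(\alpha\ot w)=[\alpha,y]\ot w+\alpha\ot w\lhd y$. The graded commutators satisfy $[d,\ell_y]=\ell_{dy}$, $[\p,\ell_y]=\Lc_y$ and $[\Lc_y,\ell_\alpha]=\ell_{[\alpha,y]}$. Hence $Z_y:=[Q,\ell_y]=[d,\Lc_y]+[\p,\ell_{dy}]$, and
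\[
[Z_y,\ell_z]=\ell_{d[z,y]-[dz,y]+[dy,z]}=0
\]
by the cocycle condition. By the first paragraph $Z_y$ vanishes in degree $0$, so it vanishes everywhere. Thus $Q$ commutes with every $\ell_y$, and $Q=1\ot\Omega$. The last assertion holds because $Q$ commutes with $d$ and $\p$.
\end{proof}

For a nonnegatively graded mixed complex $(C^\bullet,b,B)$, with $b$ of degree $1$, the groups $HC^n$ and $HP^n$ are the cohomology of $b+B$ at $\bigoplus_{j\ge0}C^{n-2j}$ and at $\bigoplus_{j\in\mathbb Z}C^{n-2j}$. The second is the direct limit of the groups $HC^{n+2j}$. A morphism of mixed complexes is a \emph{quasi-isomorphism} if it is one for $b$. It then induces isomorphisms on $HC$ and $HP$.

\begin{definition}
For a SAYD module $W$, the \emph{model complex} is the mixed complex $(C^\bullet(\Fg,W),d,-\p)$. Its cyclic and periodic cyclic cohomology are denoted by $HC^\bullet(\Fg,W)$ and $HP^\bullet(\Fg,W)$.
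\end{definition}

The sign in front of $\p$ does not affect these groups.

\subsection{Commutative Hopf algebras}

Let $\Oc$ be a connected commutative Hopf algebra which is a polynomial algebra, and put $\Oc^+=\ker\ve$. Let $p:\Oc\to\Fg:=\Oc^+/(\Oc^+)^2$ be the projection with $p(1)=0$. Then $\Fg$ is a Lie coalgebra with $\delta p=(p\ot p)(\Delta-\Delta^{\rm op})$. A left $\Oc$-coaction $\rho$ induces the locally conilpotent $\Fg$-coaction $(p\ot1)\rho$. The following fact is classical.

\begin{lemma}\label{poincare}
For an $\Oc$-comodule $W$, the group $H^0(C(\Fg,W),d)$ is the space of $\Oc$-coinvariants. If $W$ is cofree, the higher cohomology of $d$ vanishes.
\end{lemma}

\begin{proof}
For $W=\Oc$ the complex is the de Rham complex of $\Oc$, written in a basis of invariant forms. Both claims for cofree comodules therefore follow from the Poincar\'e lemma. Every comodule is the kernel of a map of cofree ones, which gives the first claim in general.
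\end{proof}

\section{A resolution of the Hopf cyclic coefficients}

In this section we place the AYD modules over a connected Hopf algebra in a braided category. We use the braiding to resolve a SAYD module in such a way that the coinvariants of the resolution form the Hopf cyclic complex.

\subsection{SAYD modules and Hopf cyclic cohomology}

From now on $H$ is a connected Hopf algebra, $H_n$ is its coradical filtration, and $H^+_n=H_n\cap\ker\ve$. The antipode is bijective. The Hopf algebra $\gr H$ is commutative \cite[\S6]{Zh}, so it is a polynomial algebra on homogeneous generators \cite[\S7]{MM}. The number of generators is finite exactly when the Gelfand-Kirillov dimension of $H$ is, and the two are then equal \cite[\S6]{Zh}. Commutativity gives $S^2=1$ on $\gr H$, and
\begin{equation}\label{lower}
S^{\pm1}(h\ps2)\,y\,h\ps1\in H_{i+j-1}\qquad(h\in H^+_i,\ y\in H_j).
\end{equation}

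An AYD module over $H$ is a right module and left comodule $V$ with
\begin{equation}\label{ayd}
\Db(v\cdot h)=S(h\ps3)v\ns{-1}h\ps1\ot v\ns0\cdot h\ps2 .
\end{equation}
These modules form a Grothendieck category $\AYD(H)$. The map $T(v)=v\ns0\cdot v\ns{-1}$ is a natural automorphism of $V$ in this category, and $V$ is stable if $T=1$ \cite{HKRS1}. We write $\Gamma V=\{v:\Db v=1\ot v\}$. Note that $T=1$ on $\Gamma V$.

For stable $V$, the cocyclic module of \cite{HKRS2} is $C^n(H,V)=H^{\ot n}\ot V$. The cofaces $\p_0,\dots,\p_{n+1}$ insert $1$ on the left, apply $\Delta$ to one factor, or apply $\Db$. The codegeneracies $s_j$ apply $\ve$ to one factor. The cyclic operator is $\tau=P\p_{n+1}$, where
\[
P(h\ot\mathbf h\ot v)=S(h\ps2)\cdot\mathbf h\ot v\cdot h\ps1\qquad(h\in H,\ \mathbf h\in H^{\ot n})
\]
and $H$ acts on its tensor powers by diagonal left multiplication. One has
\begin{equation}\label{balanced}
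P(h\cdot\mathbf h\ot v)=P(\mathbf h\ot v\cdot h)\qquad(\mathbf h\in H^{\ot n+1}).
\end{equation}

A \emph{paracocyclic} object satisfies all the cocyclic identities except $\tau^{n+1}=1$. Its normalized part $\bigcap_j\ker s_j$, which we indicate by a bar, is a direct summand with acyclic complement for $b=\sum(-1)^i\p_i$. On the normalized part, the operator $B=\sum_{i=0}^{n-1}(-1)^{(n-1)i}\tau^is_{n-1}\tau$ satisfies, in degree $n$,
\begin{equation}\label{gj}
B^2=0,\qquad bB+Bb=1-\tau^{n+1};
\end{equation}
see \cite{GJ}. The groups $HC^\bullet(H,V)$ and $HP^\bullet(H,V)$ are those of the mixed complex $(\overline C{}^\bullet(H,V),b,B)$.

\subsection{A braided category}

Let $\widehat H=H\rtimes\Bbbk[g^{\pm1}]$, where $g$ is group-like and $g^{-1}hg=S^2(h)$. Yetter-Drinfeld modules over $\widehat H$ are defined by \eqref{ayd} with $S^{-1}$ in place of $S$. They form a braided category with
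\begin{equation}\label{braid}
\begin{gathered}
(x\ot y)\cdot h=x\cdot h\ps1\ot y\cdot h\ps2,\qquad \Db(x\ot y)=y\ns{-1}x\ns{-1}\ot x\ns0\ot y\ns0,\\
\beta(x\ot y)=y\cdot x\ns{-1}\ot x\ns0 .
\end{gathered}
\end{equation}
Let $A$ be the space $H$ with coaction $\Delta$ and action $a\cdot h=S^{-1}(h\ps2)ah\ps1$ for $h\in\widehat H$. With the product $m(a\ot a')=a'a$ and the usual unit $\eta$, it is an algebra in this category, and $m\beta=m$.

Condition \eqref{ayd} says precisely that $v\mapsto gv\ns{-1}\ot v\ns0$ satisfies the Yetter-Drinfeld condition for all $h\in H$. Define a category $\Bc$ with two kinds of objects. Those of \emph{degree $0$} are the $A^{\ot n}$, $n\ge0$, with their Yetter-Drinfeld morphisms. Those of \emph{degree $1$} are the AYD modules over $H$, with their morphisms. There are no nonzero morphisms between objects of different degrees.

Tensor products and braidings in $\Bc$ are given by \eqref{braid}, using $gv\ns{-1}\ot v\ns0$ as the coaction in degree $1$. The product of two objects of degree $1$ is declared to be zero. Since $g$ never has to act on an object of degree $1$, the usual verification shows that $\Bc$ is a braided category. Outside \eqref{braid}, the coaction of an object of $\Bc$ always means its $H$-coaction. We abbreviate $\beta_{Y,X}\beta_{X,Y}$ to $\beta^2$.

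\begin{lemma}\label{cofree}
Let $X$ be an object of $\Bc$, and let $e=\ve\ot1:A\ot X\to X$.
\begin{enumerate}
\item[(a)] A colinear map into $A\ot X$ is determined by its composite with $e$. The map $e:\Gamma(A\ot X)\to X$ is bijective, with inverse $\zeta(x)=S^{-1}(x\ns{-1})\ot x\ns0$.
\item[(b)] $e\beta^2(a\ot x)=x\cdot a$.
\item[(c)] If $V$ is an AYD module, then $T_{A\ot V}=\beta^2_{A,V}(1\ot T_V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $a\ot x\mapsto x\ns{-1}a\ot x\ns0$ is an isomorphism of $A\ot X$ with the cofree comodule $H\ot X$, and it commutes with $\ve\ot1$. This gives (a). Part (b) follows from \eqref{braid} and $\ve(a\cdot h)=\ve(a)\ve(h)$. Both sides of (c) are colinear, and their composites with $e$ send $a\ot v$ to $T(v)\cdot a$.
\end{proof}

Call an increasing exhaustive filtration of $X\in\Bc$, with $X_{-1}=0$, \emph{admissible} if
\[
\Db X_n\subset\sum_iH_i\ot X_{n-i},\qquad X_n\cdot H_i^+\subset X_{n+i-1},
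\]
and if moreover $X_n\cdot(g-1)\subset X_{n-1}$ when $X$ has degree $0$.

\begin{lemma}\label{filt}
Every object of $\Bc$ has an admissible filtration, and tensor products of admissible filtrations are admissible. The operators $\beta-\mathrm{flip}$ and $T-1$ lower them by one. Consequently $T$, and the pure braid group on any $X_1\ot\dots\ot X_n$, act locally unipotently.
\end{lemma}

\begin{proof}
For $X=A$ or an AYD module take $X_n=\Db^{-1}(H_n\ot X)$. For $A$ this is the coradical filtration, and we always use it. The first condition follows from coassociativity. For $x\in X_n$ and $h\in H_i^+$, expand
\[
\Db(x\cdot h)=S^{\pm1}(h\ps3)x\ns{-1}h\ps1\ot x\ns0\cdot h\ps2
\]
and split $h\ps2$ along $H=\Bbbk\oplus\ker\ve$. The terms with $h\ps2\in\ker\ve$ lie in $H_{n+i-1}\ot X$, and so does the remaining term, by \eqref{lower}. This is the second condition. The third holds because $S^2=1$ on $\gr H$.

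The other assertions follow from \eqref{braid}, the definition of $T$, and the relation $\Db x-1\ot x\in\sum_{i>0}H_i^+\ot X_{n-i}$ for $x\in X_n$.
\end{proof}

In particular $\omega:=\log T$ is a locally nilpotent natural endomorphism of every AYD module.

\subsection{The resolution}

\begin{proposition}\label{resolution}
Every SAYD module $V$ has a natural resolution
\[
0\to V\to\overline R{}^0\xrightarrow{b}\overline R{}^1\xrightarrow{b}\cdots
\]
in $\AYD(H)$, with morphisms $\chi:\overline R{}^n\to\overline R{}^{n-1}$, zero for $n=0$, such that
\begin{enumerate}
\item[(a)] each $\overline R{}^n$ is a direct summand of $A\ot Y$ for some AYD module $Y$,
\item[(b)] $\chi^2=0$ and $b\chi+\chi b=\omega$,
\item[(c)] $(\Gamma\overline R{}^\bullet,b,\chi)\cong(\overline C{}^\bullet(H,V),b,B)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $R^n=A^{\ot n+1}\ot V$ for $n\ge-1$, and number the factors $A$ from $0$ to $n$. Let $\p_i$ insert the unit in position $i$, and let $s_j$ multiply the factors $j$ and $j+1$. This is an augmented cosimplicial object of $\AYD(H)$. The linear map $e$ contracts it. So its normalization $\overline R{}^\bullet$ is a resolution of $V$ satisfying (a).

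Consider the automorphism $\kappa=(\beta_{A^{\ot n},A}\ot1)(1\ot\beta^2_{A,V})$ of $R^n$. By Lemma \ref{cofree}(b) we have $e\kappa=q$, where $q(\mathbf a\ot a\ot v)=\mathbf a\ot v\cdot a$. The following identities between maps into $R^n$ hold for $0\le i<n$:
\[
\kappa\p_i=\p_{i+1}\kappa,\qquad\kappa\p_n=\p_0,\qquad\kappa s_i=s_{i+1}\kappa,\qquad\kappa s_n=s_0\kappa^2 .
\]
Indeed, by Lemma \ref{cofree}(a) it is enough to compose with $e$. The two sides then become $\p_iq$, $1$, $s_iq$ and $q^2$ respectively. For the last one we use $es_0\kappa^2=e^2\kappa^2=eq\kappa=qe\kappa$. Hence $R^\bullet$ is paracocyclic with $\tau=\kappa^{-1}$.

In terms of the standard generators $\beta_i$ of the braid group on $n+2$ strands, $\kappa=\beta_1\cdots\beta_n\beta_{n+1}^2$. The $(n+1)$st power of this braid is the full twist. Since $T_V=1$, Lemma \ref{cofree}(c) and induction show that the full twist acts on $R^n$ as $T$. So $\tau^{n+1}=\exp(-\omega)$. As $\omega$ commutes with all morphisms, \eqref{gj} shows that
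\[
\chi:=B\circ\frac{\omega}{1-\exp(-\omega)}
\]
satisfies (b). On coinvariants $\omega=0$, and so $\chi=B$.

It remains to identify the cocyclic module $\Gamma R^\bullet$. For any comodule $X$ define bijections $\Psi:A^{\ot n}\ot X\to H^{\ot n}\ot X$ by $\Psi=1$ for $n=0$ and $\Psi(a\ot y)=y\ns{-1}a\ot\Psi(y\ns0)$. They carry the coaction to $\Delta$ on the first factor. Thus $\Psi z=1\ot\psi z$ for $z\in\Gamma R^n$, where $\psi=\Psi e$ is a bijection $\Gamma R^n\to C^n(H,V)$. The recursion shows that $\psi$ respects cofaces and codegeneracies.

Let $\mathbf a\in A^{\ot n}$, and let $\mathbf c\in H^{\ot n}$ be its image under $\Psi$ for $X=\Bbbk$. The recursion also gives
\[
\Psi(\mathbf a\ot v)=v\ns{-1}\cdot\mathbf c\ot v\ns0,\qquad
\Psi(\mathbf a\ot a\ot v)=v\ns{-1}a\cdot(\mathbf c\ot1)\ot v\ns0 .
\]
Take $z=\sum\mathbf a\ot a\ot v\in\Gamma R^n$ and put $v'=v\cdot a$. By \eqref{balanced} and stability,
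\begin{align*}
\tau\psi\kappa z=P\p_{n+1}\Psi qz&=\sum P\big(v'\ns{-1}\cdot(\mathbf c\ot1)\ot v'\ns0\big)\\
&=\sum P(\mathbf c\ot1\ot v\cdot a)=P\Psi z=\psi z .
\end{align*}
So $\psi$ respects the cyclic operators, and (c) follows.
\end{proof}

\section{Dequantization of SAYD coefficients}

In this section we construct the Lie bialgebra $\Fg$ of $H$ and an equivalence $\AYD(H)\to\AYD(\Fg)$ which takes $\log T$ to $\Omega$. We first make $\Bc$ symmetric. The Lie coaction then comes from a fiber functor, and the Lie action from the logarithm of the double braiding.

\subsection{The fiber functor}

\begin{theorem}[Drinfeld \cite{Dr2}]\label{drinfeld}
There is a rational Lie series $\varphi$ in two variables, without linear terms, with the following property. In a $\Bbbk$-linear braided category in which the pure braid groups act locally unipotently, put
\[
t=\log\beta^2,\qquad\sigma=\beta\exp(-t/2),\qquad\mathsf a=\exp\varphi(t\ot1,1\ot t).
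\]
Then the same tensor product, with associativity constraint $\mathsf a$ and symmetry $\sigma$, is a symmetric monoidal structure. With respect to it,
\begin{equation}\label{inf}
t_{X\ot Y,Z}=t_{13}+t_{23},\qquad t_{X,Y\ot Z}=t_{12}+t_{13}.
\end{equation}
\end{theorem}

This is the inverse of the isomorphism, defined by a rational associator, from completed parenthesized braids to completed parenthesized chord diagrams; see \cite[\S3]{BN}. The assertions are identities in completed braid group algebras, so they apply to locally unipotent actions. The theorem is used in the same way in \cite{EK2,EG}.

We fix $\varphi$ and give $\Bc$ this symmetric structure. Since $m\beta=m$, we have $mt=0$, and the triple product of $A$ is unchanged by pure braids. So $A$ is still a commutative algebra.

Below, whenever a tensor product is formed, all factors but the last have degree $0$. On $\Gamma X\ot\Gamma Y$ the map $\beta$ is the flip, and $\beta^2$ is $1$ or $g\ot1$ according to the degree of $Y$. Hence on $\Gamma X\ot\Gamma Y\ot\Gamma Z$ the operator $t\ot1$ vanishes, $1\ot t$ preserves the space, and $\mathsf a=1$. Thus the inclusions $\Gamma X\ot\Gamma Y\subset\Gamma(X\ot Y)$ make $\Gamma$ lax monoidal, and symmetric in degree $0$. The same is then true of
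\[
F(X):=\Gamma(A\ot X).
\]
Its structure map $J:F(X)\ot F(Y)\to F(X\ot Y)$ is induced by the morphism $(A\ot X)\ot(A\ot Y)\to A\ot(X\ot Y)$ which rebrackets, applies $\sigma_{X,A}$ and multiplies. The map $\iota:\Gamma X\to F(X)$, $x\mapsto1\ot x$, is a monoidal natural transformation.

We identify the vector space $F(X)$ with $X$ by Lemma \ref{cofree}(a). Then $F(f)=f$ for every morphism $f$, the map $\iota$ is the inclusion, and $J$ is an endomorphism of $X\ot Y$.

\begin{lemma}\label{J}
The map $J-1$ lowers the tensor product of admissible filtrations by one. In particular $J$ is invertible.
\end{lemma}

\begin{proof}
The maps $e$, $\zeta$ and $m$ are filtered. By Lemma \ref{filt}, $\mathsf a$ and $\sigma$ induce the identity and the flip on the associated graded spaces. So there $J$ induces $e\zeta\ot e\zeta=1$.
\end{proof}

\subsection{The Lie coaction}

The space $\Oc:=F(A)$ is a commutative algebra with product $mJ$, and $\gr\Oc=\gr H$ by Lemma \ref{J}. Choose $z_i\in H^+_{n_i}$ lifting free generators of $\gr H$ of degrees $n_i$. Then $\Oc$ is the polynomial algebra on the $z_i$. The map $\Gamma(m):\Oc\to\Gamma A=\Bbbk$ is a character, because $A$ is commutative, and it equals $m\zeta=\ve$. Define
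\[
\lambda_X=J^{-1}\iota_{A\ot X}=J^{-1}\zeta:\ F(X)\to\Oc\ot F(X).
\]

\begin{proposition}\label{group}
The algebra $\Oc$ is a connected Hopf algebra with counit $\ve$. The maps $\rho=(S_\Oc\ot1)\lambda$ are natural coactions on the spaces $F(X)$, compatible with $J$. The coaction on $F(A)$ is the coproduct, and the coinvariants of $F(X)$ are $\Gamma X$.
\end{proposition}

\begin{proof}
The map $\lambda$ has four properties.

(i) $(\ve\ot1)\lambda=1$. Indeed, the multiplication $A\ot(A\ot X)\to A\ot X$ induces a map $F(A\ot X)\to F(X)$. Its composite with $J$ is $\ve\ot1$, and its composite with $\iota$ is the identity.

(ii) $\lambda_{X\ot Y}J(x\ot y)$ is the product of $\lambda(x)$ and $\lambda(y)$. This holds because $\iota$ is natural and monoidal and $F$ takes $\sigma_{X,A}$ to the flip.

(iii) $\lambda(x)=1\ot x$ if and only if $x\in\Gamma X$, because $J(1\ot x)=1\ot x$.

(iv) $mJ\lambda_A=m\zeta=\ve$.

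For a commutative algebra $L$, let $N(L)$ be the monoid of $L$-linear monoidal natural endomorphisms $\gamma$ of $L\ot F$ with $\gamma\iota=\iota$. By (ii) and (iii), an algebra map $u:\Oc\to L$ gives an element $\lambda^u=(u\ot1)\lambda$ of $N(L)$. For $\gamma\in N(L)$, the equation $\gamma\iota_{A\ot X}=\iota_{A\ot X}$ reads $(\gamma_A\ot\gamma_X)\lambda=\lambda$. Therefore
\[
\gamma\circ\lambda^{u\gamma_A}=\lambda^u .
\]
Take $u=\ve$ and use (i). Every $\gamma$ then has a right inverse of the form $\lambda^{u'}$. So $N(L)$ is a group and $u\mapsto\lambda^u$ is onto. By (iv) we have $u=\ve\circ(\lambda^u_A)^{-1}$, so this map is also injective.

Hence $N$ is an affine group scheme with coordinate ring $\Oc$, and it acts on $F$. The last formula shows that the group law is $u'u=u\circ(\lambda_A^{u'})^{-1}$. This means that $\rho$ is the coproduct on $F(A)$. Property (iii) gives the coinvariants.

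Finally $\lambda$ is filtered, so $N$ acts trivially on $\gr\Oc$. Every simple subcomodule of $\Oc$ is therefore trivial, that is, $\Oc$ is connected.
\end{proof}

Let $\Fg=\Oc^+/(\Oc^+)^2$, with basis $x_i=p(z_i)$. Each $F(X)$ is now a locally conilpotent $\Fg$-comodule, and
\begin{equation}\label{theta}
(p\ot1)\lambda(w)=-x_i\ot w\lhd\theta^i,\qquad \ve(a\lhd\theta^i)\,x_i=p(a)\qquad(w\in F(X),\ a\in\Oc).
\end{equation}

\subsection{The Lie action}

Let $\tilde t=J^{-1}t_{A,X}J$, an operator on $\Oc\ot F(X)$. By the first equation in \eqref{inf} and the naturality of $t$ with respect to $m$, the expression $(\ve\ot1)\tilde t(a\ot w)$ is an $\ve$-derivation in $a$. So we may define
\[
w\lhd p(a):=(\ve\ot1)\,\tilde t(a\ot w).
\]
The operators $x_j$ and $\theta^i$ are natural in $X$. They act on $F(X\ot Y)\cong F(X)\ot F(Y)$ by the Leibniz rule, by \eqref{inf} and Proposition \ref{group} respectively. Hence they are derivations of $\Oc$, and they commute with $\tilde t$. We put $\Omega=\theta^ix_i$ on every $F(X)$.

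\begin{lemma}\label{tformula}
For every AYD module $V$ we have $F(\omega)=\Omega$ on $F(V)$. On $\Oc\ot F(X)$,
\begin{equation}\label{t}
\tilde t=\theta^k\ot x_k+x_k\ot\theta^k+\nu\,\Omega\ot1,
\end{equation}
where $\nu=1$ if $X$ is an AYD module and $\nu=0$ if $X=A$.
\end{lemma}

\begin{proof}
By Lemma \ref{cofree}(c), $\omega_{A\ot V}=t_{A,V}+1\ot\omega_V$. The left side vanishes on $\Gamma(A\ot V)$, so $F(\omega)=-\Gamma(t_{A,V})$. By (i) above, the naturality of $\iota$, and \eqref{theta},
\[
\Gamma(t_{A,V})w=(\ve\ot1)\,\tilde t\,\lambda(w)=-w\lhd\theta^ix_i .
\]
This proves the first claim. Applying it to $V$ and to $A\ot V$ gives $\tilde t=\Omega_{\Oc\ot F(V)}-1\ot\Omega$, which is \eqref{t} with $\nu=1$.

Now choose $V\ne0$ and insert this formula in $t_{A,A\ot V}=t_{12}+t_{13}$. Solving for $t_{12}$ gives \eqref{t} for $X=A$.
\end{proof}

\begin{proposition}\label{bialgebra}
The formula $[p(a),x]=p(a\lhd x)$ makes $\Fg$ a Lie bialgebra. For every AYD module $V$ over $H$, the space $F(V)$ is an AYD module over $\Fg$.
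\end{proposition}

\begin{proof}
Since $mt=0$, we have $\ve(a\lhd x)=0$. So the derivation $x$ of $\Oc$ descends to $\Fg$, and the bracket is well defined. Apply $p\,mJ$ to \eqref{t} with $X=A$. The left side gives zero, and we obtain $[y,x]+[x,y]=0$.

Let $p(a)=y$. Apply $\tilde t$ and $x$ to $a\ot w$ in the two possible orders, and then apply $\ve\ot1$. This gives
\[
w\lhd yx=w\lhd[y,x]+w\lhd xy .
\]
For $w\in\Oc$ this yields the Jacobi identity after applying $p$. Thus $\Fg$ is a Lie algebra and each $F(X)$ is a right $\Fg$-module.

Let $p(a)=x_j$, and do the same with $\theta^i$ in place of $x$. By \eqref{t} and \eqref{theta},
\begin{multline*}
w\lhd x_j\theta^i+\ve(a\lhd\theta^k\theta^i)\,w\lhd x_k+C^i_{jk}\,w\lhd\theta^k+\nu\,\ve(a\lhd\Omega\theta^i)\,w\\
=w\lhd\theta^ix_j+\ve(a\lhd\theta^i\theta^k)\,w\lhd x_k .
\end{multline*}
Here $\ve(a\lhd[\theta^i,\theta^k])=f^{ik}_j$, and so $p(a\lhd\Omega)=\ve(a\lhd\theta^k\theta^l)[x_l,x_k]=-Dx_j$. Therefore
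\begin{equation}\label{nu}
x_j\theta^i-\theta^ix_j=C^i_{kj}\theta^k+f^{ik}_jx_k+\nu D^i_j .
\end{equation}
For $\nu=1$ this is \eqref{lieayd}.

It remains to check the cocycle condition. Put $\phi(a)=\ve(a\lhd\theta^i\theta^k)\,x_i\ot x_k$, so that $\delta p(a)=\phi(a)-\phi(a)^{\rm op}$. Equation \eqref{nu} on $\Oc$, where $\nu=0$, gives
\[
\phi(a\lhd x)=[\phi(a),x]+(1\ot\ad p(a))\,\delta x .
\]
Subtracting the flip of this equation, we get $\delta[y,x]=[\delta y,x]+[y,\delta x]$ for $y=p(a)$.
\end{proof}

The Lie action agrees with the action of $H$ to leading order. Precisely, for an admissible filtration of $X$,
\begin{equation}\label{leading}
w\lhd p(a)\equiv w\cdot a\pmod{X_{n+i-2}}\qquad(w\in X_n,\ a\in H_i^+).
\end{equation}
Indeed, $\tilde t-(\beta^2-1)$ lowers the filtration by two, by Lemmas \ref{filt} and \ref{J}, and $(\ve\ot1)(\beta^2-1)(a\ot w)=w\cdot a$ by Lemma \ref{cofree}(b).

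\subsection{The equivalence}

Let $M$ be the space $H$ with the right regular action and the coaction $h\mapsto S(h\ps3)h\ps1\ot h\ps2$. It is an AYD module, and evaluation at $1$ gives $\Hom(M,V)=\Gamma V$.

\begin{lemma}\label{pbw}
The $U(\Fg)$-module $F(M)$ is free on the invariant vector $1$.
\end{lemma}

\begin{proof}
Order the $z_i$. The ordered monomials in the $z_i$, multiplied in $H$, form a basis of $H$. Give $z_i$ the \emph{weight} $n_i-1$, and let $M_n$ be the span of the ordered monomials of weight at most $n$.

An element of $H_r^+$ is a combination of nonempty ordered monomials of degree at most $r$, so it lies in $M_{r-1}$. In particular $[z_i,z_j]\in H^+_{n_i+n_j-1}$ lies in $M_{n_i+n_j-2}$. So reordering a product of the $z_i$ does not increase its weight, by induction on the degree and the number of inversions. Hence $M_n\cdot H_r^+\subset M_{n+r-1}$.

Suppose that $\Db y\in\sum H_j\ot M_{n-j}$, and let $h\in H_r^+$. Splitting $h\ps2$ in \eqref{ayd} and using \eqref{lower}, as in Lemma \ref{filt}, we get $\Db(yh)\in\sum H_j\ot M_{n+r-1-j}$. By induction on the length of monomials, the filtration $M_n$ is admissible.

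By \eqref{leading}, for an ordered monomial the vector $1\lhd x_{i_1}\cdots x_{i_s}$ equals $z_{i_1}\cdots z_{i_s}$ modulo terms of lower weight. These vectors therefore form a basis, and the Poincar\'e-Birkhoff-Witt theorem finishes the proof.
\end{proof}

\begin{proposition}\label{equiv}
The functor $F:\AYD(H)\to\AYD(\Fg)$ is an equivalence. A module $V$ is stable if and only if $F(V)$ is.
\end{proposition}

\begin{proof}
The claim on stability follows from $F(\log T)=\Omega$. As $F$ does not change vector spaces, it is exact and faithful and preserves direct sums.

An invariant vector $w$ of $W\in\AYD(\Fg)$ defines a $\Fg$-linear map $F(M)\to W$, by Lemma \ref{pbw}. This map is colinear, because \eqref{lieayd} determines the coaction on $w\lhd x_{i_1}\cdots x_{i_s}$ recursively. By local conilpotence, every nonzero $W$ thus contains a nonzero quotient of $F(M)$.

\emph{Every subobject $W$ of $F(V)$ comes from a subobject of $V$.} Dividing by the largest subobject of $V$ contained in $W$, we may assume that $W$ contains no nonzero subobject of $V$. If $W\ne0$, it contains an invariant vector $w\neq0$, and $w\in\Gamma V$ by Lemma \ref{poincare} and Proposition \ref{group}. The image of the corresponding morphism $M\to V$ is $w\lhd U(\Fg)\subset W$, a contradiction.

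So the essential image of $F$ is closed under subobjects and quotients. Applying the claim to the graph of a morphism shows that $F$ is full.

\emph{If $Y$ is injective, so is $F(Y)$.} The monomorphism $Y\to A\ot Y$ splits, and $F(A\ot Y)\cong\Oc\ot F(Y)$ is a cofree $\Oc$-comodule. So $H^1(C(\Fg,F(Y)),d)=0$. In an extension of $F(M)$ by $F(Y)$, the generator therefore lifts to an invariant vector, and the extension splits.

For $M'\subset M$, the map $\Hom(F(M),F(Y))\to\Hom(F(M'),F(Y))$ is onto, since $F$ is full and $Y$ is injective. It follows that $\Ext^1(W,F(Y))=0$ for every quotient $W$ of $F(M)$. Every nonzero object contains such a nonzero quotient, so Zorn's lemma extends morphisms into $F(Y)$ from any subobject.

Finally let $W\in\AYD(\Fg)$. The sum of its subobjects that lie in the essential image is of the form $F(V')$, and it meets every nonzero subobject of $W$. Embed $V'$ in an injective $Y$, and extend to a morphism $W\to F(Y)$. Its kernel meets $F(V')$ trivially, so it is zero. Thus $W$ is a subobject of $F(Y)$ and lies in the essential image.
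\end{proof}

\section{Cyclic cohomology of connected Hopf algebras}

In this section we compare the two mixed complexes and prove the main theorem. We then turn to enveloping algebras and to their quantizations.

\subsection{The comparison}

\begin{proposition}\label{compare}
Let $\Fg$ be a Lie bialgebra and $F:\AYD(H)\to\AYD(\Fg)$ an exact linear functor. Assume that for all $V$
\begin{enumerate}
\item[(i)] $F(\omega)=\Omega$ on $F(V)$,
\item[(ii)] $H^0(C(\Fg,F(V)),d)\cong\Gamma V$ naturally,
\item[(iii)] $H^i(C(\Fg,F(A\ot V)),d)=0$ for $i>0$.
\end{enumerate}
Then for every SAYD module $V$ there are natural quasi-isomorphisms of mixed complexes
\begin{equation}\label{zigzag}
\overline C{}^\bullet(H,V)\longrightarrow E^\bullet(V)\longleftarrow C^\bullet(\Fg,F(V)).
\end{equation}
\end{proposition}

\begin{proof}
Take the resolution of Proposition \ref{resolution}. Let $E^\bullet(V)$ be the total space of $E^{i,j}=\wg^i\Fg\ot F(\overline R{}^j)$, with
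\[
\mathbf b=d+(-1)^iF(b),\qquad\mathbf B=-\p+(-1)^iF(\chi).
\]
The maps $F(b)$ and $F(\chi)$ are morphisms of AYD modules, so they commute with $d$ and $\p$. Hence $\mathbf b^2=\mathbf B^2=0$. By Propositions \ref{curv} and \ref{resolution}(b), and by (i),
\[
\mathbf b\mathbf B+\mathbf B\mathbf b=1\ot\big(F(\omega)-\Omega\big)=0 .
\]
So $E^\bullet(V)$ is a mixed complex.

The augmentation $V\to\overline R{}^0$ gives the right arrow of \eqref{zigzag}. It is a morphism of mixed complexes, since $\chi=0$ on $\overline R{}^0$. It is a quasi-isomorphism, since $\wg^i\Fg\ot F(-)$ is exact.

By (ii) and Proposition \ref{resolution}(c), $\overline C{}^j(H,V)$ is the kernel of $d$ on $E^{0,j}$. This gives the left arrow. It is a morphism of mixed complexes, since $\p=0$ on $E^{0,j}$. It is a quasi-isomorphism, since $(E^{\bullet,j},d)$ has no higher cohomology by (iii) and Proposition \ref{resolution}(a).
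\end{proof}

\begin{theorem}\label{main}
Let $H$ be a connected Hopf algebra over a field of characteristic zero, and let $\Fg$ be its Lie bialgebra, whose dimension is the number of free generators of $\gr H$. There is an equivalence $F:\AYD(H)\to\AYD(\Fg)$ which preserves underlying vector spaces and identifies the stable modules on the two sides. For every SAYD module $V$ over $H$, the Hopf cyclic complex and the model complex are joined by natural quasi-isomorphisms \eqref{zigzag} of mixed complexes. In particular
\[
HC^\bullet(H,V)\cong HC^\bullet(\Fg,F(V)),\qquad HP^\bullet(H,V)\cong HP^\bullet(\Fg,F(V)),
\]
compatibly with Hochschild cohomology and with Connes' periodicity sequence.
\end{theorem}

\begin{proof}
The equivalence is Proposition \ref{equiv}. We check the hypotheses of Proposition \ref{compare}. Condition (i) is Lemma \ref{tformula}. Conditions (ii) and (iii) follow from Proposition \ref{group} and Lemma \ref{poincare}, since $F(A\ot V)\cong\Oc\ot F(V)$ is a cofree $\Oc$-comodule.
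\end{proof}

\subsection{Enveloping algebras}

For enveloping algebras no associator is needed.

\begin{theorem}\label{env}
Let $\Fa$ be a Lie algebra of any dimension, regarded as a Lie bialgebra with zero cobracket. The formula
\begin{equation}\label{expo}
\Db v=\sum_{n\ge0}\frac1{n!}\,x_{i_1}\cdots x_{i_n}\ot v\lhd\theta^{i_1}\cdots\theta^{i_n},
\end{equation}
with the action unchanged, is an isomorphism between $\AYD(\Fa)$ and $\AYD(U(\Fa))$ under which $T=\exp\Omega$. Hence the two notions of stability agree. For every SAYD module $V$, the mixed complexes $\overline C{}^\bullet(U(\Fa),V)$ and $C^\bullet(\Fa,V)$ are naturally quasi-isomorphic.
\end{theorem}

\begin{proof}
Symmetrization is an $\ad$-equivariant isomorphism of coalgebras from $\Oc=S(\Fa)$ to $U(\Fa)$. So \eqref{expo} is a bijection between locally conilpotent $\Fa$-coactions and $U(\Fa)$-coactions.

Condition \eqref{ayd} is multiplicative in $h$. For $h=x\in\Fa$ it reads
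\[
\Db(v\cdot x)=v\ns{-1}\ot v\ns0\cdot x+[v\ns{-1},x]\ot v\ns0 .
\]
Its component in $S^1(\Fa)\ot V$ is \eqref{lieayd}, and the other components follow from this one by the Leibniz rule.

The $\theta^i$ commute with each other, and $\Omega$ is central by Proposition \ref{curv}. Therefore
\[
\theta^{i_1}\cdots\theta^{i_n}x_{i_1}\cdots x_{i_n}=\theta^{i_n}\cdots\theta^{i_1}x_{i_1}\cdots x_{i_n}=\Omega^n .
\]
So $\Omega$ is locally nilpotent and $T=\exp\Omega$. Since $A\ot V$ is a cofree comodule, Lemma \ref{poincare} gives the remaining hypotheses of Proposition \ref{compare}.
\end{proof}

\begin{remark}
For finite dimensional $\Fa$ over $\mathbb C$, the resulting isomorphism of cyclic cohomology groups is \cite[Theorem 6.2]{RS}. An example in \cite[\S5.2]{RS} suggests that stability over $U(\Fa)$ is weaker than stability over $\Fa$. That example projects $U(\Fa)$ onto $\Fa$ along ordered monomials. This projection is not $\ad$-equivariant, whereas the one given by symmetrization is.
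\end{remark}

\subsection{Quantized enveloping algebras}

Here modules over $\Bbbk[[\hbar]]$ are topologically free, and tensor and exterior products are completed. A Lie coaction is only required to be locally conilpotent modulo $\hbar$.

\begin{theorem}\label{que}
Let $H$ be a Hopf algebra over $\Bbbk[[\hbar]]$ such that $H/\hbar H$ is connected. Then the conclusions of Theorem \ref{main} hold over $\Bbbk[[\hbar]]$, for a Lie bialgebra $\Fg$ whose reduction is the Lie bialgebra of $H/\hbar H$.

If $H$ is a quantized enveloping algebra with classical limit $(\Fa,\delta_\Fa)$, then $\Fg/\hbar\Fg=\Fa$ as Lie algebras, and the cobracket of $\Fg$ is $\hbar\delta_\Fa$ modulo $\hbar^2$.
\end{theorem}

\begin{proof}
We first work over $K=\Bbbk[\hbar]/(\hbar^r)$ with the $K$-free Hopf algebra $H/\hbar^rH$, and allow arbitrary $K$-modules as coefficients. Every object $X$ of $\Bc$ has the finite filtration $\hbar^iX$, on whose quotients all operations are those of $H/\hbar H$. The coradical filtration was used for four purposes, which we check in turn.

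(1) \emph{Local unipotence.} For finitely generated groups this property is stable under extensions. So it holds for $T$ and for the pure braid groups, and Theorem \ref{drinfeld} applies.

(2) \emph{Invertibility of $J$.} It holds on the quotients of the $\hbar$-adic filtration by Lemma \ref{J}, and hence in general.

(3) \emph{The structure of $\Oc$.} This algebra is $K$-free and its reduction is polynomial. So it is polynomial over $K$, the module $\Fg$ is free, and the proof of Lemma \ref{poincare} applies. Local conilpotence holds because it is stable under extensions.

(4) \emph{Lemma \ref{pbw}.} The map $U(\Fg)\to F(M)$ is a map of free $K$-modules which is bijective modulo $\hbar$. So it is bijective.

All other arguments hold over $K$ as written, with the free module $V=M$ at the end of the proof of Lemma \ref{tformula}.

The constructions commute with reduction from $r$ to $r-1$, and $F$ preserves underlying modules. Passing to the inverse limit gives $\Fg$ and the equivalence on topologically free modules. The cones of the maps \eqref{zigzag} form inverse systems of acyclic complexes with surjective transition maps. Their limits are therefore acyclic, and the first assertion follows.

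Now let $H/\hbar H=U(\Fa)$. Its associated graded algebra is generated by $\Fa$, so $p:\Fa\to\Fg/\hbar\Fg$ is bijective. By \eqref{leading} with $X=A$ and $n=i=1$, it preserves brackets.

A symmetric $2$-cocycle of the coalgebra $U(\Fa)$ is a coboundary \cite[\S2]{Dr1}. So each $x\in\Fa$ has a lift $a\in\ker\ve$ with $\Delta a\equiv a\ot1+1\ot a+\frac\hbar2\delta_\Fa x$ modulo $\hbar^2$. Then
\[
\zeta(a)\equiv S^{-1}(a)\ot1+1\ot a-\tfrac\hbar2\,\delta_\Fa x\pmod{\hbar^2}.
\]
The map $J$ fixes the first two terms. Modulo $\hbar$, it changes $\delta_\Fa x$ by an element of filtration degree at most $1$, which $p\ot p$ kills. Hence $(p\ot p)\Delta_\Oc(a)=-(p\ot p)\lambda(a)\equiv\frac\hbar2\delta_\Fa x$, and $\delta p(a)\equiv\hbar\delta_\Fa x$.
\end{proof}

\begin{remark}
The construction of $\Fg$ and $F$ in Theorems \ref{main} and \ref{que} uses the choice of $\varphi$. For a given quantized enveloping algebra we have identified $\Fg$ only to the order stated. The assumption on the characteristic cannot be dropped. In characteristic $\ell>0$, for $\Fa=\Bbbk x$, the group $HC^1(U(\Fa),\Bbbk)$ has the infinite basis $\{x^{\ell^j}\}_{j\geq 0}$, while the model complex is two dimensional.
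\end{remark}

\begin{thebibliography}{99}

\bibitem{BN} D.~Bar-Natan, \emph{On associators and the Grothendieck-Teichmuller group I}, Selecta Math. (N.S.) \textbf{4} (1998), 183--212.

\bibitem{BZN} D.~Ben-Zvi and D.~Nadler, \emph{Loop spaces and connections}, J. Topol. \textbf{5} (2012), 377--430.

\bibitem{BG} J.~Block and E.~Getzler, \emph{Equivariant cyclic homology and equivariant differential forms}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 493--527.

\bibitem{CM} A.~Connes and H.~Moscovici, \emph{Hopf algebras, cyclic cohomology and the transverse index theorem}, Comm. Math. Phys. \textbf{198} (1998), 199--246.

\bibitem{Cr} M.~Crainic, \emph{Cyclic cohomology of Hopf algebras}, J. Pure Appl. Algebra \textbf{166} (2002), 29--66.

\bibitem{Dr1} V.~G. Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. \textbf{1} (1990), 1419--1457.

\bibitem{Dr2} V.~G. Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and a group closely connected with ${\rm Gal}(\overline{\mathbb Q}/\mathbb Q)$}, Leningrad Math. J. \textbf{2} (1991), 829--860.

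\bibitem{EG} P.~Etingof and S.~Gelaki, \emph{Quasisymmetric and unipotent tensor categories}, Math. Res. Lett. \textbf{15} (2008), 857--866.

\bibitem{EK2} P.~Etingof and D.~Kazhdan, \emph{Quantization of Lie bialgebras, II}, Selecta Math. (N.S.) \textbf{4} (1998), 213--231.

\bibitem{EK6} P.~Etingof and D.~Kazhdan, \emph{Quantization of Lie bialgebras, VI}, Transform. Groups \textbf{13} (2008), 527--539.

\bibitem{GJ} E.~Getzler and J.~D.~S. Jones, \emph{The cyclic homology of crossed product algebras}, J. Reine Angew. Math. \textbf{445} (1993), 161--174.

\bibitem{HKRS1} P.~M. Hajac, M.~Khalkhali, B.~Rangipour and Y.~Sommerh\"auser, \emph{Stable anti-Yetter-Drinfeld modules}, C. R. Math. Acad. Sci. Paris \textbf{338} (2004), 587--590.

\bibitem{HKRS2} P.~M. Hajac, M.~Khalkhali, B.~Rangipour and Y.~Sommerh\"auser, \emph{Hopf-cyclic homology and cohomology with coefficients}, C. R. Math. Acad. Sci. Paris \textbf{338} (2004), 667--672.

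\bibitem{KS} A.~Kaygun and S.~S\"utl\"u, \emph{Hopf-cyclic cohomology of quantum enveloping algebras}, J. Noncommut. Geom. \textbf{10} (2016), 429--446.

\bibitem{Ko} B.~Kostant, \emph{A cubic Dirac operator and the emergence of Euler number multiplets of representations for equal rank subgroups}, Duke Math. J. \textbf{100} (1999), 447--501.

\bibitem{MM} J.~W. Milnor and J.~C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. (2) \textbf{81} (1965), 211--264.

\bibitem{PS} F.~Panaite and M.~D. Staic, \emph{Generalized (anti) Yetter-Drinfeld modules as components of a braided T-category}, Israel J. Math. \textbf{158} (2007), 349--365.

\bibitem{PuS} J.~Pulmann and P.~\v Severa, \emph{Quantization of Poisson Hopf algebras}, arXiv:1906.10616.

\bibitem{RS} B.~Rangipour and S.~S\"utl\"u, \emph{Cyclic cohomology of Lie algebras}, Doc. Math. \textbf{17} (2012), 483--515. Numbering as in arXiv:1108.2806.

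\bibitem{RS2} B.~Rangipour and S.~S\"utl\"u, \emph{SAYD modules over Lie-Hopf algebras}, Comm. Math. Phys. \textbf{316} (2012), 199--236.

\bibitem{Se} P.~\v Severa, \emph{Quantization of Lie bialgebras revisited}, Selecta Math. (N.S.) \textbf{22} (2016), 1563--1581.

\bibitem{Sh} I.~Shapiro, \emph{Mixed vs stable anti-Yetter-Drinfeld contramodules}, arXiv:2010.02768.

\bibitem{Zh} G.~Zhuang, \emph{Properties of pointed and connected Hopf algebras of finite Gelfand-Kirillov dimension}, J. Lond. Math. Soc. (2) \textbf{87} (2013), 877--898.

\end{thebibliography}

\end{document}
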